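\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\def\cHom{\mathcal{H}om}
\def\lotimes{\otimes^{\mathrm L}}
\def\rT{\mathrm T}
\def\rD{\mathrm D}
\def\rC{\mathrm C}
\def\Z{\mathbb Z}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Th{\Theta}
\def\e{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
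\numberwithin{equation}{section}

\title{Calabi--Yau structures on completions of root pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanihara proved that the Calabi--Yau completion of an $a$-th root pair is bimodule Calabi--Yau when the root is invertible and cyclically invariant. We treat arbitrary root pairs over an arbitrary field, with neither hypothesis. We compute the Nakayama automorphism of the completion. We then give necessary and sufficient conditions for it to be bimodule Calabi--Yau, to have a left Calabi--Yau structure, and to have an exact one. The conditions concern the invariants, the homotopy fixed points and the homotopy orbits of one action of $\Z/a\Z$. They are equivalent for all root pairs if and only if the characteristic does not divide $a$. Thus the left Calabi--Yau structure announced by Hanihara exists in these characteristics, and can fail to exist in every other one. We also show that every positively graded Calabi--Yau dg algebra of Gorenstein parameter $a$ is such a completion.
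\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Calabi--Yau condition on a smooth dg algebra $S$ can be imposed at three levels. The weakest asks for a bimodule isomorphism $S^\vee[n]\simeq S$, where $S^\vee=\RHom_{S^e}(S,S^e)$ is the inverse dualizing bimodule \cite{Gi}. Such an isomorphism is a class in Hochschild homology. A lift of this class to negative cyclic homology is a \emph{left Calabi--Yau structure}, and the structure is \emph{exact} if it comes from cyclic homology. The stronger notions are the ones used for gluing \cite{BD}, for constructing superpotentials \cite{VdB}, and for Calabi--Yau structures on cluster categories \cite{KL}.

Keller's Calabi--Yau completion satisfies all three conditions \cite{Ke1,Ke2,Ye}. The aim of this paper is to decide which of them hold for Hanihara's generalization to roots of the inverse dualizing bimodule \cite{Ha}.

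\subsection{Root pairs and their Calabi--Yau structures}
Let $A$ be a smooth dg algebra over a field $k$. An $a$-th root pair in the sense of \cite{Ha} consists of an invertible bimodule $U$ with $U^a\simeq A^\vee[d]$, and a module $P$ such that $P,P\lotimes_AU,\dots,P\lotimes_AU^{a-1}$ generate a semi-orthogonal decomposition of $\per A$. Its \emph{Calabi--Yau completion} is
\[ \Pi=\bigoplus_{w\geq0}\RHom_A(P,P\lotimes_AU^w). \]
The group $G=\Z/a\Z$ acts by rotation on the complex $M=U^a\lotimes_{A^e}A$, and $H_d(M)=\Hom_{\rD(A^e)}(A^\vee[d],U^a)$. The pair is \emph{cyclically invariant} if $G$ fixes some isomorphism in $H_d(M)$. The main theorem of \cite[Theorem 3.3]{Ha} says that $\Pi$ is then bimodule $(d+1)$-Calabi--Yau. It is also observed in \cite{Ha} that $\Pi$ is only twisted Calabi--Yau in general.

We use a wider notion of root pair, in which $U$ need not be invertible (Definition \ref{pair}). Unlike that of \cite{Ha}, it includes Keller's completion of every smooth dg algebra. Our first result describes $\Pi$ for all such pairs.

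\begin{Thm}[=\ref{main}]\label{imain}
Let $\Pi$ be the completion of an arbitrary $a$-th root pair. Choose an isomorphism $\varphi\in H_d(M)$. The generator of $G$ takes it to $z\varphi$ for a unit $z\in\HH^0(A)$.
\begin{enumerate}
\item $\Pi$ is smooth and twisted $(d+1)$-Calabi--Yau. Its Nakayama automorphism is induced by the action of $z$ on $U$.
\item $\Pi$ is bimodule $(d+1)$-Calabi--Yau if and only if some isomorphism in $H_d(M)$ is fixed by $G$.
\item $\Pi$ has a left $(d+1)$-Calabi--Yau structure if and only if some isomorphism in $H_d(M)$ lifts to the homotopy fixed points $M^{hG}$. These lifts are in bijection with the left Calabi--Yau structures of Adams degree $a$.
\item $\Pi$ has an exact $(d+1)$-Calabi--Yau structure if and only if some isomorphism in $H_d(M)$ is the norm of a class of the homotopy orbits $M_{hG}$.
\end{enumerate}
\end{Thm}

\subsection{The role of the characteristic}
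It is announced in \cite[Remark 3.4]{Ha}, without proof and with no restriction on $k$, that cyclic invariance gives a canonical left Calabi--Yau structure. We determine the exact range in which this holds.

\begin{Thm}[=\ref{good}, \ref{sharp}]\label{isharp}
Fix a field $k$ and $a\geq1$.
\begin{enumerate}
\item If $\chr k\nmid a$, then every $G$-invariant isomorphism in $H_d(M)$ determines a canonical exact Calabi--Yau structure on $\Pi$.
\item If $\chr k\mid a$, then there is a cyclically invariant $a$-th root pair whose completion has no left $(d+1)$-Calabi--Yau structure. There is another whose completion has a left structure but no exact one. In both examples $U$ is invertible and $A$ is smooth, proper and connective.
\end{enumerate}
\end{Thm}

The failure of the left structure requires negative Hochschild cohomology. If $A$ is an ordinary algebra, as for the root pairs from tilting bundles in \cite{HN}, then cyclic invariance gives a left structure in every characteristic.

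\subsection{Correspondences}
By \cite[Theorem 3.9]{Ha}, cyclically invariant pairs with $U$ invertible correspond to positively graded Calabi--Yau dg algebras $\Pi$ for which $\Pi_0$ is perfect over $\Pi$ on both sides. This extends a theorem of Keller and Minamoto--Mori \cite{Ke1,MM}; see \cite[Section 1.2]{Ha} for further work on $a=1$. Allowing non-invertible roots removes the condition on $\Pi_0$.

\begin{Thm}[=\ref{corr}]
Completion is a bijection from cyclically invariant $a$-th root pairs, up to equivalence, to all positively graded bimodule $(d+1)$-Calabi--Yau dg algebras of Gorenstein parameter $a$, up to graded quasi-isomorphism.
\end{Thm}

Several ingredients come from earlier work. The case $a=1$ of Theorem \ref{imain} is due to Keller and Yeung \cite{Ke2,Ye}. As in \cite{Ke2}, we compute cyclic homology with the small complex of a tensor algebra \cite{CQ,Lo}. The matrix algebras of Section \ref{std} are those of \cite{MM,Ha}. Theorem \ref{isharp}(1) is close in spirit to Van den Bergh's theorem that complete Calabi--Yau algebras in characteristic zero are exact \cite{VdB}. The existence and uniqueness of negative cyclic lifts for ordinary Calabi--Yau algebras is in \cite{TV}. Our main new step is Proposition \ref{key}, which reads off the non-degeneracy of a Hochschild class of $\Pi$ from its image in $H_d(M)$. It is proved by passing to a cyclic covering, and does not use the main theorems of \cite{Ha}.

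\section{Root pairs and their completions}
\subsection{Conventions}
Complexes are cohomologically graded, $H_n=H^{-n}$, and Koszul signs are written $\pm$. A \emph{graded} dg algebra has an additional Adams grading, called the \emph{weight}, which does not affect signs. Subscripts denote weights, and $X(a)_w=X_{a+w}$. \emph{Positively graded} means zero in negative weights. A dg algebra with a decomposition of $1$ into orthogonal idempotents is also regarded as a dg category.

Put $X^\vee=\RHom_{S^e}(X,S^e)$. If $X\in\per S^e$, then a class $\xi\in H_n(X\lotimes_{S^e}Y)$ is the same as a morphism $\xi^\sharp\colon X^\vee[n]\to Y$. We call $\xi$ \emph{non-degenerate} if $\xi^\sharp$ is invertible. If $Y$ is perfect too, exchanging $X$ and $Y$ replaces $\xi^\sharp$ by its dual, so the notion is symmetric. It is also Morita invariant.

We write $\rC(S)$ for the normalized Hochschild mixed complex. The letter $B$ denotes Connes' map $\HC_{n-1}\to\HC^-_n$, and also its composites with $\HH_{n-1}\to\HC_{n-1}$ and $\HC^-_n\to\HH_n$. If $S$ is graded, $\HC^-_n(S)_w$ is the negative cyclic homology of the summand $\rC(S)_w$.

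\begin{Def}
A smooth dg algebra $S$ is \emph{bimodule $n$-Calabi--Yau} if $\HH_n(S)$ contains a non-degenerate class. If $S$ is graded and the class has weight $a$, so that $S^\vee[n]\simeq S(a)$, then $S$ has \emph{Gorenstein parameter} $a$. A \emph{left $n$-Calabi--Yau structure} is a class in $\HC^-_n(S)$ with non-degenerate image in $\HH_n(S)$. It is \emph{exact} if it lies in $B\HC_{n-1}(S)$.
\end{Def}

For $I\subset\Z$ let $\per^IS$ be the thick subcategory of the graded derived category generated by the $S(-w)$ with $w\in I$.

\begin{Lem}\label{nak}
Let $S$ be positively graded and $X$ a graded module with weights bounded below.
\begin{enumerate}
\item $X$ is perfect if and only if $X\lotimes_SS_0$ is perfect over $S_0$. In that case $X\in\per^IS$ if and only if $X\lotimes_SS_0$ is acyclic in the weights outside $I$.
\item If $X\in\per^IS$ is acyclic in all weights in $I$, then $X=0$.
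\end{enumerate}
\end{Lem}
\begin{proof}
In (1) the conditions are clearly necessary. Conversely, let $w$ be the lowest weight in which $X$ is not acyclic. Then $(X\lotimes_SS_0)_w\simeq X_w$. Passing to the cone of $X_w\lotimes_{S_0}S\to X$ removes exactly this weight from $X\lotimes_SS_0$, and we conclude by induction. In (2), every morphism from $\per^IS$ to $X$ vanishes.
\end{proof}

\begin{Lem}\label{homog}
Let $S$ be smooth and positively graded, with $S^\vee[n]\simeq S(a)$ as graded right modules. If $\eta\in\HH_n(S)$ is non-degenerate, then so is its component $\eta_a$ of weight $a$.
\end{Lem}
\begin{proof}
As a map of right modules, $\eta^\sharp$ is left multiplication by a unit $y\in H^0(S)$, and $\eta_a^\sharp$ is left multiplication by $y_0$. Since the grading is positive, $y_0$ is a unit.
\end{proof}

\subsection{Tensor algebras}
Let $U$ be a cofibrant bimodule over a dg algebra $A$, let $U^w=U^{\otimes_Aw}$, and let $\Si=\rT_AU$ with $U$ in weight $1$. For $w\geq1$ the bimodule $U^w$ is cofibrant. The group $\Z/w\Z$ acts on $M_w=U^w\otimes_{A^e}A$ through
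\[ t(x_1\cdots x_w)=\pm x_2\cdots x_wx_1. \]
There is an exact sequence of bimodules
\begin{equation}\label{res}
0\to\Si\otimes_AU\otimes_A\Si\to\Si\otimes_A\Si\to\Si\to0,\qquad 1\otimes x\otimes1\mapsto x\otimes1-1\otimes x.
\end{equation}
For a $\Si$-bimodule $N$ it gives a boundary map
\[ \partial\colon\HH_{n+1}(\Si,N)\to H_n(U\otimes_{A^e}N), \]
which we call the \emph{symbol}.

A bimodule map $\nu\colon U\to U$ extends to an endomorphism $\mu$ of $\Si$ which fixes $A$. We write ${}_\mu N$ for $N$ with the left action twisted by $\mu$. For $w\geq1$, tensoring \eqref{res} with ${}_\mu\Si$ gives an exact sequence
\begin{equation}\label{les}
\HH_{n+1}(\Si,{}_\mu\Si)_w\xrightarrow{\ \partial\ }H_n(M_w)\xrightarrow{\ t-\nu\otimes1\ }H_n(M_w).
\end{equation}

For a finite group $G$ and a complex $M$ of $kG$-modules, put $M_{hG}=k\lotimes_{kG}M$ and $M^{hG}=\RHom_{kG}(k,M)$. There are natural maps $M\to M_{hG}\to M^{hG}\to M$. The middle one is the \emph{norm}, and the composite is $\sum_{g\in G}g$. The following is the relative form of \cite[Section 3.1]{Lo} used in \cite{Ke2}.

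\begin{Lem}\label{small}
Let $w\geq1$ and $G=\Z/w\Z$. The mixed complex $\rC(\Si)_w$ is quasi-isomorphic to $\cone(t-1\colon M_w\to M_w)$, with Connes operator $1+t+\dots+t^{w-1}\colon M_w\to M_w[1]$. Hence
\[ \HC_n(\Si)_w\cong H_n((M_w)_{hG}),\qquad \HC^-_{n+1}(\Si)_w\cong H_n((M_w)^{hG}). \]
Here $B$ corresponds to the norm, and the symbol to the map $(M_w)^{hG}\to M_w$.
\end{Lem}
\begin{proof}
The left term of \eqref{res} is the bimodule of differentials of $\Si$ relative to $A$. Send a Hochschild chain $y_0$ to its class in $\Si\otimes_{A^e}A$. Send $y_0\otimes y_1$ to the class of $y_0\,dy_1$ in $U\otimes_{A^e}\Si$, and send longer chains to zero. This is a morphism of mixed complexes to the cone of $y_0\,dy_1\mapsto[y_0,y_1]$, with Connes operator $y\mapsto dy$. In weight $w$ both terms are $M_w$. The two operators are $t-1$ and, by the Leibniz rule, $\sum t^i$.

Our morphism is induced by the comparison map from the bar resolution to \eqref{res}. It is a quasi-isomorphism in weight $w$, because $U$ and $U^w$ are cofibrant. The cyclic and negative cyclic complexes of the cone have differentials alternating between $t-1$ and $\sum t^i$. They are the standard periodic complexes computing $(M_w)_{hG}$ and $(M_w)^{hG}[1]$.
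\end{proof}

\subsection{Root pairs}\label{std}
\begin{Def}\label{pair}
Let $U$ be a cofibrant $A$-bimodule and $P$ a cofibrant $A$-module, and put $P_i=P\otimes_AU^i$. We call $(U,P)$ a \emph{Lefschetz pair of length $a$} if:
\begin{enumerate}
\item[(i)] $P_0,\dots,P_{a-1}$ are perfect and generate $\per A$;
\item[(ii)] $\RHom_A(P_i,P_j)=0$ for $0\leq j<i<a$;
\item[(iii)] $-\otimes_AU^i\colon\RHom_A(P,P_w)\to\RHom_A(P_i,P_{i+w})$ is invertible for $0\leq i<a$ and $w\geq0$.
\end{enumerate}
Its \emph{completion} is the graded dg algebra $\Pi=\bigoplus_{w\geq0}\cHom_A(P,P_w)$, where $g\cdot f=(g\otimes U^w)\circ f$ for $f$ of weight $w$. The pair is an \emph{$a$-th root pair} if moreover $A$ is smooth and $U^a\simeq A^\vee[d]$ in $\rD(A^e)$.
\end{Def}

Condition (iii) is automatic if $U$ is invertible, so the root pairs of \cite{Ha} are examples. Nothing is lost by using algebras rather than categories. Indeed, the perfect derived category of a smooth dg category has a single generator, and so does each of its semi-orthogonal components.

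Pairs $(U,P)$ on $A$ and $(U',P')$ on $A'$ are \emph{equivalent} if there is an invertible $(A',A)$-bimodule $T$ with $U'\lotimes_{A'}T\simeq T\lotimes_AU$ and $P'\lotimes_{A'}T\simeq P$. As in \cite[Lemma 2.4]{Ha}, an equivalence is realized by a zigzag of Morita functors between dg categories equipped with bimodules. Both $\Pi$ and the $\Z/a\Z$-complex $M_a$ are functorial for these. So, up to quasi-isomorphism, they depend only on the equivalence class, and so do the non-degenerate classes of $M_a$.

A bimodule quasi-isomorphism $\nu\colon U\to U$ induces the graded quasi-isomorphism $\mu\colon f\mapsto(1_P\otimes\nu^{\otimes w})\circ f$ of $\Pi$. Homotopic maps $\nu$ induce homotopic algebra maps. Thus ${}_\mu\Pi$ depends only on the class of $\nu$ in $\rD(A^e)$, and is also compatible with equivalences.

For any positively graded dg algebra $\Pi$, let $\La$ be the algebra of $a\times a$ matrices over $\Pi$. We denote its diagonal idempotents by $e_0,\dots,e_{a-1}$, and grade it by
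\[ e_j\La_we_i=\Pi_{w+j-i}. \]
Thus $e_0\La e_0=\Pi$, the matrix unit $E_{ji}$ has weight $i-j$, and $\La_w=0$ for $w\leq-a$. Take $A=\La_0$, a cofibrant resolution $U\to\La_1$, and $P=e_0A$. We call $(U,P)$ the \emph{standard pair} of $\Pi$. It comes with a graded homomorphism $\Si=\rT_AU\to\La$.

\begin{Lem}\label{standard}
A Lefschetz pair is equivalent to the standard pair of its completion, and for this standard pair $\Si\to\La_{\geq0}$ is a quasi-isomorphism.
\end{Lem}
\begin{proof}
Let $T=\bigoplus_{i<a}P_i$ and $S=\bigoplus_{w\geq0}\cHom_A(T,T\otimes_AU^w)$. Send $f\in e_j\La_we_i$ to $f\otimes U^i\colon P_i\to P_{j+w}$. This is a homomorphism $\La_{\geq0}\to S$, and it is a quasi-isomorphism by (ii) and (iii). By (i), $T$ is an invertible $(S_0,A)$-bimodule. Moreover $S_w\simeq T\lotimes_AU^w\lotimes_AT^{-1}$, compatibly with multiplication. Both assertions follow.
\end{proof}

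\begin{Lem}\label{loc}
Suppose that $\Si\to\La_{\geq0}$ is a quasi-isomorphism.
\begin{enumerate}
\item We have $\La\lotimes_\Si\La\simeq\La$. Hence $\HH_*(\Si,N)\cong\HH_*(\La,N)\cong\HH_*(\Pi,e_0Ne_0)$ for every $\La$-bimodule $N$.
\item Let $\mu$ be induced by a quasi-isomorphism $\nu\colon U\to U$. Then the $\Si$-bimodule ${}_\mu\La$ is the restriction of a graded $\La$-bimodule $N$, and $e_0Ne_0\simeq{}_\mu\Pi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $e_0\La$ lies in non-negative weights, $e_0\Si\simeq e_0\La$. Left multiplication by $E_{0i}$ identifies $e_i\La$ with $e_0\La$. Let $s_i\in e_0U^ie_i$ be a cycle representing $E_{0i}$. For a left $\Si$-module $Y$ we get $e_i\La\lotimes_\Si Y\simeq e_0Y$, and the unit $e_iY\to e_i\La\lotimes_\Si Y$ becomes multiplication by $s_i$. So $Y\to\La\lotimes_\Si Y$ is invertible as soon as each $s_i$ induces a quasi-isomorphism $e_iY\to e_0Y$.

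Taking $Y=\La$ gives (1), the last isomorphism being Morita invariance. For (2), note that $\mu$ induces an automorphism of the left $e_0Ae_0$-module $e_0U^ie_i\simeq\Pi_0$, which is free on $s_i$. So $\mu(s_i)$ is cohomologous to $s_i$ times a unit. Thus the criterion applies to $Y={}_\mu\La$, and we take $N=\La\lotimes_\Si{}_\mu\La$. Restricting along the quasi-isomorphism $e_0\Si e_0\to\Pi$ identifies $e_0Ne_0$.
\end{proof}

\section{Statements of the results}
Let $(U,P)$ be an $a$-th root pair on $A$ with completion $\Pi$. Put
\[ G=\Z/a\Z=\langle t\rangle,\qquad M=M_a\simeq A\lotimes_{A^e}U^a,\qquad Z=\HH^0(A). \]
The non-degenerate classes in $H_d(M)$ are the isomorphisms $A^\vee[d]\to U^a$. Following \cite[Definition 3.2]{Ha}, the pair is \emph{cyclically invariant} if one of them is fixed by $t$.

The algebra $Z$ acts on $U=A\otimes_AU$ through the left factor. Let $\lambda_i$ be the resulting action on $H_d(M)$ through the $i$-th copy of $U$. We write $z\varphi$ for $\lambda_1(z)\varphi$.

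\begin{Lem}\label{unit}
The $Z$-module $H_d(M)$ is free of rank one, and its generators are the non-degenerate classes. There is a $k$-algebra automorphism $\sigma$ of $Z$ with $t(y\varphi)=\sigma(y)\,t\varphi$ for all $y\in Z$ and $\varphi\in H_d(M)$. In particular, $t$ preserves non-degeneracy.
\end{Lem}
\begin{proof}
The action $\lambda_1$ agrees with the action on the factor $A$ of $A\lotimes_{A^e}U^a$. So $(y\varphi)^\sharp=\varphi^\sharp\circ y^\vee$, and the first claim follows from $\End(A^\vee)\cong Z$.

For the rest we may assume $a\geq2$. By the first claim, $\lambda_1(Z)$ is its own commutant in $\End_k(H_d(M))$. The same then holds for $\lambda_2(Z)=t^{-1}\lambda_1(Z)t$. These two subalgebras commute with each other, so they coincide. Hence $t$ normalizes $\lambda_1(Z)$.
\end{proof}

Fix a non-degenerate $\varphi$ and write $t\varphi=z\varphi$ with $z\in Z^\times$. Since $t^a=1$, we have $z\,\sigma(z)\cdots\sigma^{a-1}(z)=1$. Replacing $\varphi$ by $y\varphi$ multiplies $z$ by $\sigma(y)/y$. So $z$ defines a class $[z]\in H^1(G,Z^\times)$ which is independent of $\varphi$, and which is trivial exactly when the pair is cyclically invariant. Let $\nu\colon U\to U$ represent the action of $z$, and let $\mu$ be the induced quasi-automorphism of $\Pi$.

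\begin{Thm}\label{main}
For every $a$-th root pair the following hold.
\begin{enumerate}
\item $\Pi$ is smooth, and $\Pi^\vee[d+1]\simeq{}_\mu\Pi(a)$ as graded bimodules.
\item $\Pi$ is bimodule $(d+1)$-Calabi--Yau, as an ungraded dg algebra, if and only if $[z]$ is trivial.
\item There are isomorphisms $\HC_d(\Pi)_a\cong H_d(M_{hG})$ and $\HC^-_{d+1}(\Pi)_a\cong H_d(M^{hG})$ which take $B$ to the norm. The left Calabi--Yau structures of weight $a$ correspond to the classes with non-degenerate image in $H_d(M)$.
\item $\Pi$ has a left $(d+1)$-Calabi--Yau structure, homogeneous or not, if and only if the image of $H_d(M^{hG})\to H_d(M)$ contains a non-degenerate class. It has an exact one if and only if the same is true of $H_d(M_{hG})\to H_d(M^{hG})\to H_d(M)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
If $\HH^0(A)=k$, then $z$ is an $a$-th root of unity and $\mu$ is multiplication by $z^w$ in weight $w$. If in addition $a$ is a power of the characteristic, then cyclic invariance is automatic.
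\end{Rem}

\begin{Cor}\label{good}
Let $\varphi\in H_d(M)$ be non-degenerate and $G$-invariant.
\begin{enumerate}
\item If $\chr k\nmid a$, then exactly one left Calabi--Yau structure of weight $a$ on $\Pi$ lies over $\varphi$, and it is exact.
\item If $H^{i+1}(G,H_{d+i}(M))=0$ for all $i\geq1$, then some left Calabi--Yau structure lies over $\varphi$. If $\HH^{-i}(A)=0$ for all $i\geq1$, then there is exactly one of weight $a$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (1) we have $H_d(M^{hG})=H_d(M)^G$, and $\varphi$ is the norm of $\varphi/a$. In (2) we lift $\varphi$ along the Postnikov tower of $M$. The successive obstructions lie in the groups $H^{i+1}(G,H_{d+i}(M))$, and a compatible system of lifts comes from $H_d(M^{hG})$ by the Milnor sequence. Finally, $\varphi$ identifies $H_{d+i}(M)$ with $\HH^{-i}(A)$. If these vanish for $i\geq1$, then again $H_d(M^{hG})=H_d(M)^G$.
\end{proof}

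The hypothesis on the characteristic cannot be weakened.

\begin{Thm}\label{sharp}
Suppose that $\chr k=p$ divides $a$. For each of the following properties there are an integer $d$, a smooth, proper and connective dg algebra $A$, and a cyclically invariant $a$-th root pair on $A$ with $U$ invertible, whose completion has that property.
\begin{enumerate}
\item It has a left $(d+1)$-Calabi--Yau structure but no exact one.
\item It has no left $(d+1)$-Calabi--Yau structure.
\end{enumerate}
\end{Thm}

Our last result shows that Theorem \ref{main} applies to all positively graded Calabi--Yau dg algebras of positive Gorenstein parameter.

\begin{Thm}\label{corr}
Fix $d\in\Z$ and $a\geq1$. Completion and the standard pair give mutually inverse bijections between:
\begin{enumerate}
\item[(i)] equivalence classes of cyclically invariant $a$-th root pairs;
\item[(ii)] graded quasi-isomorphism classes of positively graded smooth dg algebras $\Pi$ with $\Pi^\vee[d+1]\simeq\Pi(a)$.
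\end{enumerate}
\end{Thm}

Theorems \ref{main} and \ref{corr} are proved in Section \ref{proofs}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Proofs}\label{proofs}
\subsection{Cyclic coverings}
For a graded dg algebra $S$, let $\wt S$ be the graded dg algebra with orthogonal idempotents $\e_r$, $r\in\Z/a\Z$, such that
\[ \e_q\wt S\e_r=\bigoplus_{w\equiv q-r\ (\mathrm{mod}\ a)}S_w. \]
The same formula defines $\wt X$ for a graded bimodule $X$. The functor $X\mapsto\wt X$ is exact, reflects isomorphisms, and commutes with tensor products over $S$. It takes the free bimodule on a generator of weight $w$ to $\bigoplus_r\wt S\e_{r+w}\otimes\e_r\wt S$, so it preserves cofibrant bimodules and perfect bimodules.

If $a\mid w$, an elementary tensor in $(X\otimes_{S^e}N)_w$ has $a$ lifts to $\wt X\otimes_{\wt S^e}\wt N$. Their sum defines the \emph{transfer}
\[ \tr\colon(X\lotimes_{S^e}N)_w\to(\wt X\lotimes_{\wt S^e}\wt N)_w, \]
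which is natural in $S$, $X$ and $N$.

\begin{Lem}\label{transfer}
Let $X$ be perfect and $a\mid w$. A class $\eta\in H_n(X\lotimes_{S^e}N)_w$ is non-degenerate if and only if $\tr\eta$ is.
\end{Lem}
\begin{proof}
Let $\iota\in H_0(X\lotimes_{S^e}X^\vee)$ be the Casimir class, that is, $\iota^\sharp=1$. Then $\kappa=(\tr\iota)^\sharp\colon(\wt X)^\vee\to\wt{X^\vee}$ is natural in $X$. If $X$ is free of rank one, then $\tr\iota$ is the Casimir class of $\wt X$, so $\kappa$ is invertible. Hence $\kappa$ is invertible for all perfect $X$. Since $\eta=(1\otimes\eta^\sharp)\iota$, naturality gives $(\tr\eta)^\sharp=\wt{\eta^\sharp}\circ\kappa$.
\end{proof}

Now consider a Lefschetz pair in the standard form of Lemma \ref{standard}, and put
\[ W=U^a,\qquad \Th=\e_0\wt\Si\e_0=\rT_AW. \]
Since $\La_w=0$ for $w\leq-a$, the map $\Th\to\e_0\wt\La\e_0$ is a quasi-isomorphism. The matrix unit $E_{ji}$ lifts to an isomorphism between the objects $\e_re_i$ and $\e_{r+i-j}e_j$ of $\wt\La$. Taking $j\equiv r+i$ shows that $\e_0$ is a full idempotent of $\wt\La$, and taking $j=0$ shows that $e_0$ is. Therefore
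\begin{equation}\label{morita}
\Th\to\wt\La\leftarrow\wt\Pi\quad\text{are Morita equivalences.}
\end{equation}

\begin{Lem}\label{smooth}
The completion $\Pi$ of a Lefschetz pair is smooth if and only if $A$ is smooth and $U^a$ is a perfect bimodule.
\end{Lem}
\begin{proof}
By Lemma \ref{nak}(1), a positively graded $S$ is smooth if and only if $S_0\lotimes_SS_0$ is perfect over $S_0^e$. For $S=\wt\Pi$ this complex consists of $a$ copies of each weight component of $\Pi_0\lotimes_\Pi\Pi_0$. So $\Pi$ is smooth if and only if $\wt\Pi$ is. For $S=\Th$ the complex is $A\oplus W[1]$, by \eqref{res}. Now use \eqref{morita}.
\end{proof}

\subsection{Non-degenerate classes}
We begin with pairs of length one. For $\mu=1$, the ``if'' part of the next lemma is the non-degeneracy argument of \cite[Theorem 1.1]{Ke2}.

\begin{Lem}\label{one}
Let $A$ be smooth, $W$ a perfect cofibrant bimodule, and $\Th=\rT_AW$ with $W$ in weight $1$. Let $\mu$ be induced by a quasi-isomorphism $\nu\colon W\to W$. A class $\xi\in\HH_{d+1}(\Th,{}_\mu\Th)_1$ is non-degenerate if and only if its symbol $\varphi\in H_d(W\otimes_{A^e}A)$ is.
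\end{Lem}
\begin{proof}
We omit the signs $\lotimes_A$. The class $\varphi$ gives mutually dual maps $\varphi^\sharp\colon A^\vee[d]\to W$ and $\psi\colon W^\vee[d]\to A$. Dualizing \eqref{res} gives
\[ \Th^\vee[1]\simeq\cone(\Th A^\vee\Th\to\Th W^\vee\Th), \]
with $A^\vee$ in weight $0$ and $W^\vee$ in weight $-1$. Consider $f=\xi^\sharp\colon\Th^\vee[d+1]\to{}_\mu\Th(1)$. By the definition of the symbol, its component of weight $-1$ is $\pm\psi$. This proves the ``only if'' part.

Suppose that $\psi$ is invertible. The source and target of $f$ lie in $\per^{[-1,0]}\Th^e$. By Lemma \ref{nak}(2), it remains to show that the component $f_0$ is invertible. In weight $0$ we have a triangle
\[ A^\vee[d]\xrightarrow{\ (\alpha,\beta)\ }WW^\vee[d]\oplus W^\vee[d]W\longrightarrow(\Th^\vee[d+1])_0. \]
Up to sign, $\beta$ is the map $\RHom_{A^e}(A,A\otimes A)\to\RHom_{A^e}(W,W\otimes A)=W^\vee W$ induced by the functor $W\lotimes_A-$. The isomorphism $(WX)\lotimes_{A^e}A\simeq X\lotimes_{A^e}W$ is natural in $X$. Applied to maps $A\to A\otimes A$, this naturality gives $(\psi\otimes1)\beta=\pm\varphi^\sharp$. So $\beta$ is invertible, and hence $WW^\vee[d]\to(\Th^\vee[d+1])_0$ is invertible. As $f$ is left $\Th$-linear, the composite of this map with $f_0$ is $\pm\nu\circ(1\otimes\psi)$, which is invertible. Hence so is $f_0$.
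\end{proof}

We return to a Lefschetz pair in standard form. Let $\nu\colon U\to U$ be any quasi-isomorphism, with induced map $\mu$, and let $N$ be as in Lemma \ref{loc}(2). The map ${}_\mu\Si\to N$ is a quasi-isomorphism in non-negative weights. By \eqref{res}, $\HH_*(\Si,N)_a$ depends only on the weights $a-1$ and $a$ of $N$. Thus Lemma \ref{loc} gives
\begin{equation}\label{ident}
\HH_*(\Pi,{}_\mu\Pi)_a\cong\HH_*(\La,N)_a\cong\HH_*(\Si,N)_a\cong\HH_*(\Si,{}_\mu\Si)_a.
\end{equation}
In particular, each $\eta\in\HH_{d+1}(\Pi,{}_\mu\Pi)_a$ has a symbol $\partial\eta\in H_d(M)$.

\begin{Prop}\label{key}
Suppose that $A$ is smooth and $U^a$ is perfect. Then $\eta\in\HH_{d+1}(\Pi,{}_\mu\Pi)_a$ is non-degenerate if and only if $\partial\eta$ is.
\end{Prop}
\begin{proof}
The algebras $\Pi$ and $\La$ are smooth by Lemma \ref{smooth}. Put $N'=\e_0\wt N\e_0$, so that $N'\simeq{}_\mu\Th$ over $\Th$. Consider the following commutative diagram, in degree $d+1$ and weight $a$.
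\[ \xymatrix@R=5mm{
\HH(\Si,N)\ar[r]^-{\tr}\ar[d]&\HH(\wt\Si,\wt N)\ar[d]&\HH(\Th,N')\ar[l]\ar[d]\\
\HH(\La,N)\ar[r]^-{\tr}&\HH(\wt\La,\wt N)&\HH(\e_0\wt\La\e_0,N')\ar[l]} \]
The vertical maps are bijective. For the first two this follows from $\La\lotimes_\Si\La\simeq\La$ and its covering. The lower right horizontal map is bijective by \eqref{morita}, hence so is the upper one. Let $\xi\in\HH_{d+1}(\Th,N')_a$ be the class corresponding to $\tr\eta$. By Morita invariance and Lemma \ref{transfer}, applied to the lower row, $\eta$ is non-degenerate if and only if $\xi$ is. By Lemma \ref{one}, this holds if and only if $\partial\xi\in H_d(M)$ is non-degenerate.

It remains to compare $\partial\eta$ with $\partial\xi$, which we do in the upper row. We have $\wt\Si=\rT_{\wt A}\wt U$, where $\wt A$ is a product of $a$ copies of $A$ and $\wt U=\bigoplus_r\e_r\wt U\e_{r-1}$. So the symbol of a class over $\wt\Si$ has $a$ components, each lying in $H_d(U\otimes_{A^e}N_{a-1})=H_d(M)$. The resolution \eqref{res} for $\wt\Si$ is the covering of the one for $\Si$. By naturality of the transfer, each component of $\partial(\tr\eta)$ equals $\partial\eta$.

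On the other hand, the inclusion $\Th\to\wt\Si$ acts on the left terms of the resolutions \eqref{res} by
\[ 1\otimes x_1\cdots x_a\otimes1\mapsto\sum_{i=1}^ax_1\cdots x_{i-1}\otimes x_i\otimes x_{i+1}\cdots x_a. \]
The $a$ summands lie in different components. The one with $i=1$ induces the map
\[ x_1\cdots x_a\otimes y\mapsto x_1\otimes\nu(x_2)\cdots\nu(x_a)\,y \]
from $W\otimes_{A^e}N_0$ to $U\otimes_{A^e}N_{a-1}$. Therefore $\partial\eta=(1\otimes\nu^{\otimes(a-1)})\,\partial\xi$. Since $1\otimes\nu^{\otimes(a-1)}$ is an automorphism of $U^a$ in $\rD(A^e)$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{standard} we may assume that the pair is in standard form.

(1) Since $U^a\simeq A^\vee[d]$ is perfect, $\Pi$ is smooth by Lemma \ref{smooth}. The equation $t\varphi=z\varphi$ says that $(t-\nu\otimes1)\varphi=0$. By \eqref{les} and \eqref{ident}, $\varphi$ is the symbol of a class $\eta\in\HH_{d+1}(\Pi,{}_\mu\Pi)_a$. By Proposition \ref{key}, $\eta^\sharp\colon\Pi^\vee[d+1]\to{}_\mu\Pi(a)$ is invertible.

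(2) If $[z]$ is trivial, choose $\varphi$ with $z=1$ and apply (1). Conversely, suppose that $\HH_{d+1}(\Pi)$ contains a non-degenerate class. By (1), Lemma \ref{homog} applies to $\Pi$, so there is such a class of weight $a$. Its symbol is non-degenerate by Proposition \ref{key}, and fixed by $t$ by \eqref{les}.

(3) For $\nu=1$, the isomorphisms \eqref{ident} are induced by the dg functors $\Pi\to\La\leftarrow\Si$. So $\rC(\Pi)_a\to\rC(\La)_a\leftarrow\rC(\Si)_a$ are quasi-isomorphisms of mixed complexes. Now apply Lemma \ref{small} and Proposition \ref{key}.

(4) The projection $\rC(\Pi)\to\rC(\Pi)_a$ is a morphism of mixed complexes. By Lemma \ref{homog} it takes left Calabi--Yau structures to left Calabi--Yau structures, and it preserves exactness. So (4) follows from (3). \qed

\subsection{Proof of Theorem \ref{corr}}
Theorem \ref{main}(1) gives the map from (i) to (ii), and Lemma \ref{standard} shows that the standard pair is a left inverse. It remains to show that for $\Pi$ as in (ii), the standard pair is a cyclically invariant root pair with completion $\Pi$.

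By Lemma \ref{nak}, $\Pi\in\per^{\geq0}\Pi^e$. Hence $\Pi^\vee\simeq\Pi(a)[-d-1]$ lies in $\per^{\geq-a}\Pi^e$, and dualizing gives $\Pi\in\per^{\leq a}\Pi^e$. So $\Pi\in\per^{[0,a]}\Pi^e$, and there is a semi-free bimodule resolution $X\to\Pi$ whose generators have weights in $[0,a]$.

We claim that $\Si\to\La_{\geq0}$ is a quasi-isomorphism. Let $\wh\Pi$ be the dg category with object set $\Z$ and $\wh\Pi(i,j)=\Pi_{j-i}$, and define $\wh X$ in the same way. Then $\wh X$ is a semi-free resolution of $\wh\Pi$. A generator of $X$ of weight $w$ gives one generator of $\wh X$ from $r$ to $r+w$ for each $r\in\Z$.

For an interval $I\subset\Z$, let $\wh X^I$ be the sub-bimodule spanned by the generators with both ends in $I$. By positivity it is closed under the differential. It is induced from the restriction of $\wh X$ to $I$, which is a semi-free resolution of $\wh\Pi|_I$. Thus
\[ \wh X^I\simeq\wh\Pi\lotimes_{\wh\Pi|_I}\wh\Pi. \]
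In particular, $\wh X^I(i,j)\to\wh\Pi(i,j)$ is a quasi-isomorphism if $i\in I$ or $j\in I$.

Let $J=[0,a-1]$. As the generators of $X$ have weight at most $a$, the sequence
\[ 0\to\wh X^J\to\wh X^{(-\infty,a-1]}\oplus\wh X^{[0,\infty)}\to\wh X\to0 \]
is exact. Evaluate it at $(i,j)$ with $i\leq a-1$ and $j\geq0$. The three complexes other than $\wh X^J(i,j)$ map quasi-isomorphically to $\wh\Pi(i,j)$, hence so does $\wh X^J(i,j)$. Now $\La_w$ consists of the morphisms from $J$ to $J+w$. Taking $i\in J-l$ and $j\in J+m$, we obtain $\La_m\lotimes_{\La_0}\La_l\simeq\La_{m+l}$ for all $l,m\geq0$. This proves the claim.

Consequently $P_w\simeq e_0\La_w$ for $w\geq0$, and $P_i\simeq e_iA$ for $0\leq i<a$. So $\RHom_A(P_i,P_w)\simeq e_0\La_we_i=\Pi_{w-i}$, and the map in Definition \ref{pair}(iii) is the identity of $\Pi_w$. Thus $(U,P)$ is a Lefschetz pair with completion $\Pi$. By Lemma \ref{smooth}, $A$ is smooth and $U^a$ is perfect. By Proposition \ref{key} and \eqref{les}, the symbol of a non-degenerate class in $\HH_{d+1}(\Pi)_a$ is a $t$-invariant isomorphism $A^\vee[d]\to U^a$. \qed

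\section{Examples in positive characteristic}\label{examples}
We first construct graded Calabi--Yau dg algebras which lack the stronger structures. We then turn them into root pairs by Theorem \ref{corr}.

\subsection{Deformed completions in large weight}
Let $R$ be a positively graded dg algebra with $R_0=k$ and $R\in\per^{[0,m]}R^e$. Fix $\ell>2m$ and $c\in\HH_{n-2}(R)_\ell$. Let $\theta$ be a semi-free model of $R^\vee[n-1](-\ell)$ with generators of weights in $[\ell-m,\ell]$. Represent $c^\sharp$ by a closed map $\theta\to R$ of degree $1$. Adding this map to the differential of $\rT_R\theta$ gives Keller's \emph{deformed Calabi--Yau completion} $\Ga=\Pi_n(R,c)$ \cite{Ke1}. It is positively graded, with $\Ga_0=k$.

The sequence \eqref{res} remains an exact sequence of dg $\Ga$-bimodules, because $c^\sharp$ takes values in $R$. So $\Ga\in\per^{[0,\ell]}\Ga^e$, and the symbol is defined. Since $2(\ell-m)>\ell$, a tensor of weight $\ell$ involves $\theta$ at most once. Put
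\[ Y=(\theta\otimes_{R^e}\Ga)_\ell=(\theta\otimes_{R^e}R)_\ell,\qquad\text{so that}\quad H_j(Y)=\HH^{n-1-j}(R)_0. \]
Thus a class $\eta\in\HH_n(\Ga)_\ell$ has a symbol $\partial\eta\in\HH^0(R)_0$. Each $y\in\HH^0(R)_0$ acts on $H^*(R)$ by a scalar, which we denote by $\chi(y)\in H^0(R)_0=k$.

\begin{Lem}\label{nondeg}
A class $\eta\in\HH_n(\Ga)_\ell$ is non-degenerate if and only if $\chi(\partial\eta)\neq0$.
\end{Lem}
\begin{proof}
Let $K$ be the cone of $\eta^\sharp\colon\Ga^\vee[n](-\ell)\to\Ga$. It lies in $\per^{[0,\ell]}\Ga^e$. By the dual of \eqref{res}, in weights below $\ell-m$ the source of $\eta^\sharp$ is $\theta^\vee[n-1](-\ell)\simeq R$. In these weights the target is $R$, and the map is $\pm\partial\eta$. This proves necessity.

If $\chi(\partial\eta)\neq0$, then $K$ is acyclic in weights below $\ell-m$. By Lemma \ref{nak}(1), $K\in\per^{[\ell-m,\ell]}\Ga^e$, so $K^\vee(-\ell)\in\per^{[0,m]}\Ga^e$.

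Now $\eta^\sharp$ coincides with its dual up to sign \cite[Appendix C]{VdB}. Indeed, for a cofibrant resolution $X\to\Ga$ the two augmentations $X\otimes_\Ga X\to X$ are homotopic, so the flip of $X\otimes_{\Ga^e}X$ is the identity on homology. Hence $K^\vee(-\ell)$ is a shift of $K$, and $K\in\per^{[0,m]}\Ga^e$. As $m<\ell-m$, Lemma \ref{nak}(2) gives $K=0$.
\end{proof}

There is a short exact sequence of mixed complexes
\begin{equation}\label{ses}
0\to\rC(R)_\ell\to\rC(\Ga)_\ell\to Q\to0,
\end{equation}
where $Q$ is the part of $\rC(\rT_R\theta)_\ell$ of degree one in $\theta$. By Lemma \ref{small} with $w=1$, $Q$ is quasi-isomorphic to $Y\oplus Y[1]$, with Connes operator the identity map $Y\to Y[1]$. So
\[ \HH_j(Q)=H_j(Y)\oplus BH_{j-1}(Y),\qquad\HC_j(Q)=H_j(Y),\qquad\HC_j^-(Q)=BH_{j-1}(Y). \]
The symbol of $\eta$ is the second component of its image in $\HH_n(Q)$.

The summand $H_*(Y)$ is computed by the Hochschild chains of $R$ with coefficients in $\theta$. On these, the connecting map $\delta$ of \eqref{ses} applies $c^\sharp$ to the coefficient. Moreover $\delta$ commutes with $B$ up to sign. Thus, in each of the long exact sequences,
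\begin{equation}\label{delta}
\delta(y)=\pm\,y\cap c,\qquad\delta(By)=\pm B(y\cap c)\qquad\text{for }y\in H_*(Y).
\end{equation}

Yeung showed that a negative cyclic lift of $c$ gives a left Calabi--Yau structure on the deformed completion of a finitely cellular dg category \cite{Ye}; see also \cite{Ke2}. In the following situation this condition is also necessary, while the bimodule property needs less.

\begin{Prop}\label{deform}
Suppose that $c$ is represented by a cycle of $R$, viewed as a Hochschild chain of length zero, and that $Bc=0$ in $\HH_{n-1}(R)$.
\begin{enumerate}
\item $\Ga$ is bimodule $n$-Calabi--Yau of Gorenstein parameter $\ell$.
\item $\Ga$ has a left $n$-Calabi--Yau structure if and only if $Bc=0$ in $\HC^-_{n-1}(R)$.
\item $\Ga$ has an exact $n$-Calabi--Yau structure if and only if $c=0$ in $\HC_{n-2}(R)$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{delta}, the class $B(1)\in\HH_n(Q)$ lifts to $\HH_n(\Ga)_\ell$. The lift has symbol $1$, so (1) follows from Lemma \ref{nondeg}.

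By (1) and Lemma \ref{homog}, it is enough to consider structures of weight $\ell$ in (2) and (3). By Lemma \ref{nondeg} and \eqref{delta}, a left structure exists if and only if $B(y\cap c)=0$ in $\HC^-_{n-1}(R)$ for some $y\in\HH^0(R)_0$ with $\chi(y)\neq0$. Likewise, an exact structure exists if and only if $y\cap c=0$ in $\HC_{n-2}(R)$ for such a $y$. Finally $y\cap c=\chi(y)c$, since $c$ lies in the image of the $\HH^0(R)$-linear map $H_*(R)\to\HH_*(R)$.
\end{proof}

\subsection{Two Calabi--Yau algebras}
From now on $\chr k=p>0$. Fix an integer $q\geq6$ prime to $p$, and put $\ell=pq$.

\begin{Ex}\label{ex1}
Let $R=k[x]$ with $x$ of weight $1$ and degree $0$, so $m=1$. Take $n=2$ and $c=x^\ell$. By Lemma \ref{small}, $\rC(R)_\ell\simeq k\oplus k[1]$ with both operators zero, since $p\mid\ell$. So $Bc=0$ in $\HC^-_1(R)$, while $c\neq0$ in $\HC_0(R)$. By Proposition \ref{deform}, $\Ga=\Pi_2(R,c)$ has a left $2$-Calabi--Yau structure and no exact one. It is a model of the algebra $k\langle x,y\rangle/(xy-yx-x^\ell)$.
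\end{Ex}

For the second example we need a class which $B$ kills in Hochschild homology but not in negative cyclic homology. Let $F=k\langle x,y\rangle$ with $x,y$ of weight $1$ and degree $0$. Let $\omega=x^py^p$, and let $E=\Pi_3(F,B\omega)$ be the Ginzburg dg algebra of the potential $\omega$.

\begin{Lem}\label{ginz}
We have $B\omega=0$ in $\HH_1(E)$, and $B\omega\neq0$ in $\HC_1^-(E)$.
\end{Lem}
\begin{proof}
We use \eqref{ses} and \eqref{delta} for $F$, with $m=1$, weight $2p>2$, and $c=B\omega$. The first assertion holds because $B\omega=\pm\delta(1)$.

The kernel of $\HC^-_1(F)_{2p}\to\HC^-_1(E)_{2p}$ consists of the classes $B(D\cap B\omega)=\pm B(D\omega)$ with $D\in\HH^1(F)_0$. This space is spanned by the derivations $x\partial_x$, $y\partial_y$, $x\partial_y$ and $y\partial_x$. The first two multiply $\omega$ by $p=0$. The other two take $\omega$ to elements of bidegree $(p\pm1,p\mp1)$ in $x$ and $y$. So the kernel contains no non-zero class of bidegree $(p,p)$. But $B\omega$ has this bidegree. It is non-zero already in $\HH_1(F)$, being the sum of the $2p$ distinct rotations of the word $\omega$.
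\end{proof}

\begin{Ex}\label{ex2}
Let $R=E\otimes k[v]$, with $v$ of weight $1$ and cohomological degree $-2$. By \eqref{res}, $R$ has a finite semi-free bimodule resolution whose generators have weights in $[0,2p+1]$ and degrees in $[-6,0]$. So we can take $m=2p+1$, and then $\ell\geq6p>2m$. Put
\[ s=\ell-2p,\qquad c=\omega v^s,\qquad n=2s+2. \]
Then $p\mid s$ and $c\in\HH_{n-2}(R)_\ell$.

Since $v$ is central and even, the Hochschild cycle $Bc=1\otimes\omega v^s$ is homologous to $v^s\otimes\omega+s\,\omega v^{s-1}\otimes v$. The first term is $v^s\cdot B\omega$, which is a boundary by Lemma \ref{ginz}. The second term is zero. So $Bc=0$ in $\HH_{n-1}(R)$.

On the other hand, setting $v=1$ defines a morphism of mixed complexes from the part of $\rC(R)$ of degree $s$ in $v$ to $\rC(E)[2s]$. It takes $c$ to $\omega$. So $Bc\neq0$ in $\HC^-_{n-1}(R)$, again by Lemma \ref{ginz}.

By Proposition \ref{deform}, $\Ga=\Pi_n(R,c)$ is bimodule $n$-Calabi--Yau of Gorenstein parameter $\ell$, and has no left $n$-Calabi--Yau structure. The generators of $\theta$ have degree at most $6-(n-1)<0$, so $\Ga$ is connective.
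\end{Ex}

\subsection{Proof of Theorem \ref{sharp}}
Let $\Ga$ be one of Examples \ref{ex1} and \ref{ex2}, and put $d=n-1$. In both cases $\Ga$ is connective and finite dimensional in each weight, $\Ga_0=k$, and $x$ is non-zero in $H^0(\Ga)_1$. By Theorem \ref{corr}, $\Ga$ is the completion of a cyclically invariant $\ell$-th root pair $(U,P)$ on the smooth dg algebra $A=\La_0$, which is finite dimensional and connective. Since $A$ is smooth and proper, $A^\vee$ is invertible \cite{Sh}. Hence so is $U$. It remains to pass from $\ell$ to $a$.

\emph{From $\ell$ to $p$.} The pair $(U^q,P_0\oplus\dots\oplus P_{q-1})$ is a $p$-th root pair on $A$. Let $\Pi$ be its completion. It has the same complex $M$ as $(U,P)$, with the action of $G=\Z/\ell\Z$ restricted to the subgroup $H=\langle t^q\rangle$ of order $p$. So it is cyclically invariant. We claim that $\Pi$ has a left, respectively exact, Calabi--Yau structure if and only if $\Ga$ does.

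We first note that $Z=\HH^0(A)$ is local with residue field $k$. Indeed, $y\in Z$ acts on each $e_iA$ by a scalar. These scalars agree, because $x$ gives non-zero morphisms $e_iA\to e_{i+1}A$. And $y$ is a unit exactly when this common scalar is non-zero. In particular, the automorphism $\sigma$ of Lemma \ref{unit} does not change the scalar.

Let $\varphi$ be a $G$-invariant non-degenerate class. For $y\in Z^\times$, the class
\[ \sum_{i=0}^{q-1}t^i(y\varphi)=\Bigl(\sum_{i=0}^{q-1}\sigma^i(y)\Bigr)\varphi \]
is non-degenerate, since $q\neq0$ in $k$. If $y\varphi$ lifts to $M^{hH}$, then this sum lifts to $M^{hG}$ by corestriction. If $y\varphi$ is the norm of a class of $M_{hH}$, then this sum is the norm of its image in $M_{hG}$. Conversely, the maps $M^{hG}\to M$ and $M_{hG}\to M$ factor through $M^{hH}$ and $M_{hH}$ respectively. The claim now follows from Theorem \ref{main}(4).

\emph{From $p$ to $a$.} Multiply all weights of $\Pi$ by $a/p$. The result is bimodule Calabi--Yau of Gorenstein parameter $a$, and its underlying dg algebra is unchanged. By Theorem \ref{corr}, it is the completion of a cyclically invariant $a$-th root pair, namely its standard pair. The dg algebra carrying this pair is quasi-isomorphic to a product of $a/p$ copies of $A$. So it is smooth, proper and connective, and the root is invertible as before. Thus Example \ref{ex1} gives (1), and Example \ref{ex2} gives (2). \qed

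\end{document}
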